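# Can a graph have only one total colouring?

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1997, Akbari, Behzad, Hajiabolhassan, and Mahmoodian conjectured that the only uniquely totally colourable graphs are edgeless graphs, paths, and cycles of length divisible by three. We prove this for all graphs of maximum degree at most three. We also show that a counterexample on $n$ vertices must have maximum degree $O(\sqrt n)$, whereas the earlier bound was $n/2+1$. The remaining case stays open. Both results follow from divisibility theorems. For instance, the number of total 4-colourings of any graph of maximum degree three is a multiple of 48.

## 0. Introduction

**Thomason theorem** [Thom78]. *If $k\ge4$, then the star $K_{1,k}$ is the only connected graph of chromatic index $k$ whose proper edge colouring with $k$ colours is unique up to renaming the colours.*

Thomason's proof is a parity argument. We study the analogous problem in which the vertices are coloured together with the edges.

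A *total colouring* of a graph assigns colours to its vertices and edges so that adjacent or incident elements receive different colours. The least possible number of colours is denoted by $\chi''$. A graph is *uniquely totally colourable* if any two of its total colourings with $\chi''$ colours differ by a permutation of the colours.

**Conjecture** [ABHM97]. *The only uniquely totally colourable graphs are edgeless graphs, paths, and cycles whose length is divisible by three.*

The strongest earlier restriction on the order of such a graph that we know of is the following.

**Akbari theorem** [Akba03]. *A uniquely totally colourable graph of maximum degree $\Delta$ has at least $2\Delta-2$ vertices.*

We prove the conjecture for $\Delta\le3$, and in particular for all cubic graphs. For large $\Delta$, we replace Akbari's linear bound by a quadratic one. We do not prove the whole conjecture: it remains open for graphs with $\Delta\ge4$ and many vertices.

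Section 1 states two divisibility theorems and derives these results from them. Section 2 contains examples, and Sections 3 and 4 contain the proofs of the theorems.

The first proof passes, modulo two, from total colourings to the Lie algebra $\mathfrak{sl}_3$. It then uses Penrose's expansion of a cubic graph over cyclic orders at its vertices ([Penr71]; see also [BarN97]), and an averaging trick of the kind used for modified traces [GKP11]. The second proof combines Ryser's inclusion–exclusion [Ryse63], the grouping of tuples by "tails" from [KM14], and an estimate in the manner of Ax [Ax64].

**Conventions.** Graphs are finite and simple, and colours are labelled. The letters $n$ and $\Delta$ stand for the number of vertices and the maximum degree. We write $\mathbb F_q$ for the field with $q$ elements and $E_{ij}$ for the matrix units.

## 1. Main theorems

**Theorem 1.** *The number of total colourings of a graph of maximum degree three with four colours is divisible by $48$.*

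Permutations of the colours explain the factor 24. The content of the theorem is the additional factor 2.

**Theorem 2.** *Suppose that there are $k$ colours, and that each vertex $v$ of a graph is given a set $L_v$ of exactly $\deg v$ colours. Put*
$$
r=\lfloor k/2\rfloor,\qquad D=\binom{r+1}2-\sum_v(k-\deg v).
$$
*If $n\ge r$ and $D>0$, then the number of proper edge colourings in which the set of colours at each vertex $v$ is $L_v$ is divisible by $2^{\lceil D/2\rceil}$.*

To apply these theorems, we need a standard observation on uniquely colourable graphs (cf. [HHR69]).

**Lemma 1.** *Suppose that a graph with at least one edge is uniquely totally colourable and $\chi''=k$. Then the elements of any two colours form a connected set with respect to adjacency and incidence. The graph is connected, $2\deg v\ge k-1$ for every $v$, and*
$$
\sum_v(k-1-\deg v)(\deg v+2)\le k(k-1). \tag{1}
$$

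**Proof.** If the elements of two colours formed a disconnected set, we could interchange these colours on one component and obtain a different partition into colour classes. Hence the graph is connected and every element has neighbours of all other colours. A vertex $v$ has $2\deg v$ neighbours, so $2\deg v\ge k-1$.

There are $N=\sum_v(1+\frac12\deg v)$ elements, and $\sum_v\deg v\,(1+\frac12\deg v)$ pairs of them are adjacent or incident. Since all two-coloured sets are connected, the latter number is at least $(k-1)N-\binom k2$. This is (1). ∎

**Corollary 1.** *The conjecture is true for all graphs with $\Delta\le3$.*

**Proof.** The listed graphs are uniquely totally colourable, because a total 3-colouring of a path or a cycle is determined by two consecutive elements. Conversely, consider a uniquely totally colourable graph with at least one edge, and put $k=\chi''$.

If $\Delta\le2$, the graph is a path or a cycle. For a cycle of length not divisible by three, we have $n\ge4$ and $k\in\{4,5\}$, which contradicts (1).

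Let $\Delta=3$. Then $n\ge4$ and $4\le k\le7$.

- If $k=4$, there are exactly 24 total 4-colourings, contrary to Theorem 1.
- If $k=6$ or $k=7$, all degrees equal three and (1) fails.
- If $k=5$, each term in (1) equals 5 or 8, so the graph is $K_4$. But $K_4$ has the colouring with classes $\{1,23\}$, $\{2,34\}$, $\{3,14\}$, $\{4,12\}$, $\{13,24\}$, and interchanging the vertices 1 and 2 gives a different partition. ∎

**Corollary 2.** *If a graph with $\Delta\ge32$ is uniquely totally colourable, then*
$$
n>\Delta^2/8-2\Delta,
$$
*and each colour occurs on some vertex.*

The last assertion answers, for $\Delta\ge32$, another question of [ABHM97], also studied in [Akba03].

**Proof.** Fix a total colouring with $k=\chi''\ge\Delta+1\ge33$ colours. Let $j$ be the number of colours that occur on no vertex, and delete one edge of each such colour. Let $L_v$ be the set of colours of the remaining edges at $v$.

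Take any proper colouring of the remaining edges with these sets $L_v$, and keep the old colours of the vertices and of the deleted edges. The result is a total colouring of the original graph. It agrees with the old one on an element of each colour, so by uniqueness it coincides with the old one.

Thus the number of colourings in Theorem 2 is one. Since $n\ge r$ by Lemma 1, we conclude that $D\le0$ for the new graph. Lemma 1 also gives $\deg v+2>k/2$ in the original graph, and so $\sum_v(k-1-\deg v)<2k$ by (1). Therefore
$$
\frac{k^2-1}8\le\binom{r+1}2<n+2j+2k. \tag{2}
$$

Suppose that a colour $\alpha$ occurs on no vertex, and let $\beta$ be another colour. In the connected set of elements coloured $\alpha$ or $\beta$, each edge has at most two neighbours and each vertex has at most one. Hence at most two vertices have colour $\beta$, and so $n\le2(k-j)$. Now (2) gives $(k^2-1)/8<4k$, which is false for $k\ge33$.

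So $j=0$, and (2) gives $n>(k^2-1)/8-2k\ge\Delta^2/8-2\Delta$. ∎

## 2. Examples

**Example 1.** *The number 48 in Theorem 1 is best possible: the triangular prism has exactly 48 total 4-colourings.*

Suppose that the vertices of one triangle have colours $1,2,3$. At most one side of this triangle has colour 4. If the side joining the vertices coloured 1 and 2 has colour 4, then the three edges leaving the triangle have colours $3,3,4$. Thus the end of the exceptional edge has the colour of the two other edges. The same must then hold in the second triangle, and the exceptional edge has ends of equal colours, which is impossible.

So the three edges between the triangles have a common colour. This colour can be chosen in 4 ways, the first triangle can be coloured in 6 ways, and the second in 2 ways.

**Example 2.** *The degree three in Theorem 1 is essential.* The cycle of length four has $7\cdot4!$ total 4-colourings, and the star $K_{1,4}$ has $3^4\cdot5!$ total 5-colourings. In particular, Theorem 1 has no literal analogue for five colours.

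**Example 3.** *For even $n$, the number of proper edge colourings of $K_n$ with $n-1$ colours is divisible by $2^{\lceil n(n-2)/16\rceil}$.* This is Theorem 2 with each $L_v$ equal to the set of all colours. Permutations of the vertices and colours can explain only an exponent linear in $n$.

## 3. Proof of Theorem 1

We may assume that the graph is connected. Suppose that it has a vertex of degree one. After everything else is coloured, this vertex has exactly two admissible colours. The 24 permutations of the colours act freely on the colourings of everything else, so the theorem holds in this case. From now on, all degrees are two or three.

Take the elements of $\mathbb F_4$ as colours and write $\bar x=x^2$. The group $S$ of all permutations of the colours consists of the maps $x\mapsto\lambda(x+\mu)$ and $x\mapsto\overline{\lambda(x+\mu)}$ with $\lambda\ne0$. We shall use the equalities
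$$
\sum_{x\in\mathbb F_4}1=\sum_{x\in\mathbb F_4}x=\sum_{x\in\mathbb F_4}x^2=0,\qquad\sum_{x\in\mathbb F_4}x^3=1.
$$

A *flag* is a pair $f=(c,e)$ of different colours, thought of as the colour of a vertex and the colour of an incident edge. Put $h=c+e$, so that $h\bar h=1$. To each flag we assign the traceless matrix
$$
M(c,e)=\begin{pmatrix}e\\ \bar e\\ 1\end{pmatrix}
\begin{pmatrix}\bar h& h& e\bar h+\bar eh\end{pmatrix}
=\begin{pmatrix}b&d&g\\ \bar d&\bar b&\bar g\\ \bar a&a&b+\bar b\end{pmatrix},
$$
where
$$
a=h,\qquad b=e\bar h,\qquad d=eh,\qquad g=e^3h+e^2\bar h.
$$
Each $\sigma\in S$ acts on the columns $\hat x=(x,\bar x,1)^{\mathsf T}$ by a matrix $A_\sigma$ of determinant one. The row in the definition of $M(c,e)$ is the linear function $\det(\hat c,\hat e,\,\cdot\,)$. Hence $M(\sigma f)=A_\sigma M(f)A_\sigma^{-1}$.

For a permutation $\pi$ of $\{1,\dots,l\}$, put
$$
T_\pi=\sum_{i_1,\dots,i_l=1}^3E_{i_1i_{\pi(1)}}\otimes\dots\otimes E_{i_li_{\pi(l)}}.
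$$
This tensor is invariant under simultaneous conjugation of its factors. Transposing all the factors turns $T_\pi$ into $T_{\pi^{-1}}$, and permuting them replaces $\pi$ by the corresponding conjugate permutation.

**Lemma 2.** *Summing over all 24 orderings $(c,e_1,e_2,e_3)$ of the colours, we have*
$$
\sum M(c,e_1)\otimes M(c,e_2)\otimes M(c,e_3)=T_{(123)}+T_{(132)}.
$$

**Proof.** The coefficients of the left-hand side are the sums
$$
[x,y,z]=\sum x(c,e_1)\,y(c,e_2)\,z(c,e_3),
$$
where $x,y,z$ are entries of $M$. For fixed $c$, each entry is a linear combination of $h$, $\bar h$, and $1$, with the following rows of coefficients:
$$
\begin{array}{llll}
a:(1,0,0),& b:(0,c,1),& d:(c,1,0),& g:(c^3,0,c),\\
\bar a:(0,1,0),& \bar b:(c^2,0,1),& \bar d:(1,c^2,0),& \bar g:(0,c^3,c^2).
\end{array}
$$
In characteristic two, the sum over the orderings of $e_1,e_2,e_3$ is a determinant. The matrix with rows $(h,\bar h,1)$, where $h\ne0$, has determinant one. Thus $[x,y,z]$ is the sum over $c$ of the determinant of the three coefficient rows. In particular, it is an alternating trilinear function of $x,y,z$.

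Multiplying all colours by $\lambda\ne0$ multiplies $a,\bar d,g$ by $\lambda$, multiplies $\bar a,d,\bar g$ by $\lambda^2$, and fixes $b,\bar b$. So, up to conjugation and order, the only triples of these eight functions that can give a nonzero sum are $(a,\bar d,g)$ and the nine triples $(x,y,b)$ below. The first triple has determinant $c^3$. The determinants of the others are:

| | $y=\bar a$ | $y=d$ | $y=\bar g$ |
|---|---|---|---|
| $x=a$ | $1$ | $1$ | $0$ |
| $x=\bar d$ | $1$ | $1+c^3$ | $0$ |
| $x=g$ | $c^3$ | $0$ | $0$ |

Hence the nonzero sums are $[a,\bar d,g]=[\bar d,d,b]=[g,\bar a,b]=1$ and their conjugates. Now take the entry $b+\bar b$ into account by linearity. The left-hand side has coefficient one at all orderings of the triples of positions
$$
\{12,23,31\},\qquad\{21,13,32\},\qquad\{ii,ij,ji\}\quad(i\ne j),
$$
and zero elsewhere. These are exactly the coefficients of the right-hand side. ∎

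Contracting the last two factors in Lemma 2 with matrices $X$ and $Y$ by the trace form gives $XY+YX$. Commutators span the traceless matrices, and the identity matrix has trace one. Consequently,
$$
\text{the matrices }M(f)\text{ and the identity matrix span all }3\times3\text{ matrices.} \tag{3}
$$

Next we consider functions of two flags $f=(c,e)$ and $f'=(c',e')$. Primes refer to the second flag, and $w=e+e'$. Put
$$
\begin{aligned}
R_1&=whh'+\bar w\bar h\bar h'=da'+ad'+\bar d\bar a'+\bar a\bar d',\\
R_2&=h\bar h'+\bar hh'=a\bar a'+\bar aa',\\
K&=\operatorname{tr}(MM')=(w\bar h+\bar wh)(w\bar h'+\bar wh')=R_1+w^3R_2.
\end{aligned}
$$
These functions are symmetric in $f$ and $f'$, are $S$-invariant, and take values in $\mathbb F_2$.

**Lemma 3.** *Let $F(f,f')$ be an $S$-invariant function with values in $\mathbb F_2$. Suppose that its sum over the three values of $c$ is zero whenever $e$ and $f'$ are fixed, and similarly for $c'$. Then $F$ is a linear combination of $K$, $R_1$, and $R_2$.*

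**Proof.** For $e=e'$, invariance leaves two values, one for $c=c'$ and one for $c\ne c'$. The sum condition forces the first to be zero. For $e\ne e'$, the sum conditions express all values through those with $c,c'\notin\{e,e'\}$, and invariance again leaves two values. So the space of such functions has dimension at most three.

This space contains $K$, $R_1$, and $R_2$, because $\sum_{c\ne e}M(c,e)=0$. These three functions are linearly independent. Indeed, only $R_2$ survives when $w=0$. When $w=h=1$, the function $K$ vanishes identically but $R_1$ does not. Finally, $K$ is not the zero function. ∎

The next lemma will let us divide by $|S|$ in characteristic two. For a bilinear form $\beta$ on matrices, put
$$
\hat\beta(X,Y)=\sum_{\sigma\in S}\beta(A_\sigma XA_\sigma^{-1},A_\sigma YA_\sigma^{-1}).
$$

**Lemma 4.** *The functions $R_2$, $R_1$, and $K$ are equal to $\hat\beta(M,M')$ for*
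$$
\beta=g\bar a',\qquad\beta=g(\bar a'+d'),\qquad\beta=g(\bar a'+d'+\bar g'),
$$
*respectively, where the letters are read as the corresponding matrix entries. In each case $\hat\beta$ is a symmetric form on the space of all $3\times3$ matrices.*

**Proof.** First we sum over translations of the colours. They fix $h$ and $h'$ and replace $(e,e')$ by $(x,x+w)$, where $x$ runs over $\mathbb F_4$. The monomials $g\bar a'$, $gd'$, and $g\bar g'$ give
$$
\begin{aligned}
\sum_x(x^3h+x^2\bar h)\,\bar h'&=h\bar h',\\
\sum_x(x^3h+x^2\bar h)(x+w)h'&=whh'+\bar hh',\\
\sum_x(x^3h+x^2\bar h)\big((x+w)^3\bar h'+(x+w)h'\big)&=(1+w^3)h\bar h'+whh'+\bar w\bar h\bar h'+\bar hh'.
\end{aligned}
$$
The three monomials are invariant under multiplication of the colours by $\lambda$, so summation over $\lambda$ contributes the factor $3=1$. It remains to add the conjugate expressions. We obtain $R_2$, $R_1+R_2$, and $w^3R_2=K+R_1$, which proves the first assertion.

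Thus $\hat\beta$ is symmetric on the span of the matrices $M(f)$. It vanishes if one argument is the identity matrix, since $\beta$ involves only off-diagonal entries. The second assertion now follows from (3). ∎

**Reduction to $K$, $R_1$, and $R_2$.** Cut the graph at its vertices of degree three. It falls into at least three paths, which we call *chains*. The two ends of a chain may come from the same vertex.

A *state* assigns four different colours to each vertex of degree three and the three half-edges at it. It therefore determines two flags $f,f'$ at the ends of each chain. For a chain $p$, let $N_p(f,f')$ be the number of total 4-colourings of this path with the given end flags. The group $S$ acts freely on the states, so the number $N$ of total 4-colourings of the graph satisfies
$$
\frac N{24}=\sum_{\text{orbits of states}}\ \prod_pN_p.
$$
After the rest of a chain is coloured, its end vertex has exactly two admissible colours. So $N_p\bmod2$ satisfies the conditions of Lemma 3. Theorem 1 now follows by multilinearity from the next statement.

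**Proposition.** *If each chain $p$ carries one of the functions $F_p\in\{K,R_1,R_2\}$, then*
$$
Z=\sum_{\text{orbits of states}}\ \prod_pF_p=0.
$$

**Proof.** Let $\beta_p$ be the form given by Lemma 4 for $F_p$. Since the action on states is free, for any chain $p$ we have
$$
Z=\sum_{\text{states}}\beta_p(M,M')\prod_{q\ne p}F_q, \tag{4}
$$
where $M$ and $M'$ are the matrices at the ends of $p$.

*Case 1: at least three chains carry $R_1$ or $R_2$.* Give the entries $g,\bar g$ weight $1$, the entries $a,\bar a$ weight $-1$, and all other entries weight $0$. Then $K$, $R_1$, and $R_2$ are homogeneous of weights $0$, $-1$, and $-2$.

Apply (4) to a chain $p$ with $F_p\ne K$. The monomials of $\beta_p$ have weight at most one, so the expression under the sum in (4) expands into monomials of negative weight. Each of these contains one matrix entry for each half-edge at a vertex of degree three. Its sum over the states is therefore a product of sums $[x,y,z]$, one for each such vertex. By Lemma 2, $[x,y,z]=0$ unless the weights of $x,y,z$ add up to zero. Hence $Z=0$.

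*Case 2: all chains, except possibly two chains $p$ and $q$, carry $K$.* Consider the tensor
$$
T=\sum_{\text{states}}\Big(\prod_{s\ne p,q}F_s\Big)\,M_1\otimes M_2\otimes M_3\otimes M_4,
$$
where $M_1,M_2$ are the matrices at the ends of $p$ and $M_3,M_4$ are those at the ends of $q$. By (4), we have $Z=\Lambda(T)$, where $\Lambda=\beta_p\otimes\hat\beta_q$.

By Lemma 2, $T$ is obtained by placing $T_{(123)}+T_{(132)}$ at each vertex of degree three and contracting by the trace form along all chains except $p$ and $q$. Choose one of the two summands at each vertex. The contraction identifies summation indices. Each resulting index either occurs once as a row index and once as a column index in the four remaining factors, or does not occur there and contributes the factor $3=1$. So each choice gives a tensor $T_\pi$, where $\pi$ is a permutation of $\{1,2,3,4\}$.

Transposition of matrices preserves the trace form and interchanges $T_{(123)}$ and $T_{(132)}$. Hence the opposite choice at all vertices gives $T_{\pi^{-1}}$. The choices thus split into pairs, and it suffices to show that
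$$
\Lambda(T_\pi)=\Lambda(T_{\pi^{-1}}). \tag{5}
$$

On tensors invariant under simultaneous conjugation, the sum over $S$ can be moved from the last two factors to the first two. On such tensors, therefore,
$$
\Lambda=\beta_p\otimes\hat\beta_q=\hat\beta_p\otimes\beta_q.
$$
Both $\hat\beta_p$ and $\hat\beta_q$ are symmetric, so $\Lambda(T_\pi)$ does not change when $\pi$ is conjugated by $(12)$ or by $(34)$. These conjugations suffice to invert any $\pi$:

- If $\pi^2=1$, there is nothing to do.
- A 3-cycle moves both 1 and 2 or both 3 and 4, and the corresponding transposition inverts it.
- A 4-cycle is inverted by $(12)$ if 1 and 2 are opposite in it, and by $(12)(34)$ otherwise.

This proves (5), the proposition, and Theorem 1. ∎

## 4. Proof of Theorem 2

If $k$ is odd, group the colourings by the set of edges of the last colour, and delete these edges and this colour. The number $r$ stays the same and $D$ does not decrease. So we may assume that $k=2r$.

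Consider tuples $u=(u_v)$ of vectors $u_v\in\{0,1\}^k$ such that the support of $u_v$ lies in $L_v$. The product over all edges
$$
P(u)=\prod_{vw}\langle u_v,u_w\rangle
$$
of integer scalar products counts the edge colourings, not necessarily proper, in which all colours at each vertex $v$ lie in the support of $u_v$. Let $|u|$ denote the number of ones in $u$. The sum $\sum_v|L_v|=\sum_v\deg v$ is even. So, by inclusion–exclusion, the number of colourings in which the set of colours at each $v$ is exactly $L_v$ equals
$$
\sum_u(-1)^{|u|}P(u). \tag{6}
$$
Such colourings are automatically proper, because $|L_v|=\deg v$.

Split the colours into the pairs $\{2i-1,2i\}$. The *tail* of $u$ is the tuple $y=(y_v)$ of vectors from $\mathbb F_2^r$ given by
$$
y_{v,i}=u_{v,2i-1}+u_{v,2i}\pmod2.
$$
The sign in (6) depends only on the tail. A tuple $x=(x_v)$ of vectors from $\mathbb F_2^r$ acts on $u$ by adding $x_{v,i}$, modulo two, to both $u_{v,2i-1}$ and $u_{v,2i}$. This preserves the tail and changes the parity of $\langle u_v,u_w\rangle$ by $\langle x_v,y_w\rangle+\langle x_w,y_v\rangle$.

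Fix a tail $y$, and let $X$ be the space of all $x$ such that

(a) $\langle x_v,y_w\rangle=\langle x_w,y_v\rangle$ for all vertices $v$ and $w$;

(b) $x_{v,i}=0$ whenever the $i$th pair of colours is not contained in $L_v$.

The group $X$ acts freely on the tuples $u$ in (6) with tail $y$, and it preserves the parities of all $\langle u_v,u_w\rangle$. The theorem therefore follows from the next two lemmas.

**Lemma 5.** $\dim X\ge D$.

**Proof.** Let $Y\subseteq\mathbb F_2^n$ be the span of the $r$ vectors $y^{(i)}=(y_{v,i})_v$, and put $s=\dim Y$. Define $x^{(i)}$ similarly. The linear map
$$
x\mapsto\sum_ix^{(i)}\otimes y^{(i)}
$$
has image $\mathbb F_2^n\otimes Y$, so its kernel has dimension $(r-s)n$. Condition (a) says that the image of $x$ is a symmetric tensor. The symmetric tensors in $Y\otimes Y$ form a space of dimension $\binom{s+1}2$. Since $n\ge r$, the solutions of (a) form a space of dimension at least
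$$
(r-s)n+\binom{s+1}2\ge\binom{r+1}2.
$$
Condition (b) consists of at most $\sum_v(k-\deg v)$ linear equations. ∎

**Lemma 6.** *If $m=\dim X$, then the sum of $P(u)$ over any $X$-orbit is divisible by $2^{\lceil m/2\rceil}$.*

**Proof.** Choosing a basis of $X$, we parametrise the orbit by $t\in\{0,1\}^m$. On the orbit, each function $\xi_{v,i}=(-1)^{u_{v,2i}}$ has the form $\pm\prod_{j\in J}(1-2t_j)$ for some set $J$, and so does any product of such functions. The signs $\eta_{v,i}=(-1)^{y_{v,i}}$ are constant. The contribution of the $i$th pair of colours to $\langle u_v,u_w\rangle$ is
$$
\tfrac14\Big(2-(1+\eta_{v,i})\xi_{v,i}-(1+\eta_{w,i})\xi_{w,i}+(1+\eta_{v,i}\eta_{w,i})\xi_{v,i}\xi_{w,i}\Big).
$$
All four coefficients inside the large brackets are even. So, when $\langle u_v,u_w\rangle$ is written as a multilinear polynomial in $t$, its coefficients of degree $l\ge1$ are divisible by $2^{l-1}$. Its constant term is an integer. Its linear coefficients are even, because its parity is constant on the orbit.

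Thus every coefficient of degree $l$ has 2-adic valuation at least $l/2$. This property passes to products, so $P(u)$ is represented on the orbit by an integer polynomial in $t$ with the same property.

Consider a monomial of degree $l$ that involves exactly $j$ variables, so that $j\le\min(l,m)$. Its sum over $\{0,1\}^m$ is $2^{m-j}$. Together with its coefficient, it therefore contributes an integer of 2-adic valuation at least
$$
m-j+l/2\ge m-j/2\ge m/2.
$$
This proves the lemma and Theorem 2. ∎
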